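# The Critical Moment of the Coding Radius for Finitary Isomorphisms of Memoryless Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved that two memoryless sources on $\mathbb Z$ that are finitarily isomorphic, with finite expected coding length in both directions, agree up to a relabeling of symbols. Gabor asked whether this remains true on $\mathbb Z^d$ when the coding radii have finite $d$-th moments. We prove that it does. More generally, a single finitary homomorphism with finite $d$-th moment between sources $p$ and $q$ of equal entropy forces $\sum_a p(a)^t\le\sum_b q(b)^t$ for all real $t$. We then show that the exponent $d$ is exact. For a large class of pairs sharing only their entropy and varentropy, we construct an isomorphism whose coding radius has tail $n^{-d+o(1)}$ in both directions. The construction is based on slicing the information spectrum, and exchanges digits among variable-length uniform random numbers.

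## I. Introduction

A *finitary code* simulates one stationary source from another, computing each output symbol from a finite but random window of the input. It is a stationary form of variable-length random number generation, in which the cost is the size of the window.

Keane and Smorodinsky [2] showed that memoryless sources on $\mathbb Z$ of equal entropy are finitarily isomorphic. Following Parry [3] and Krieger [4], Schmidt [5] showed that the windows have finite mean in both directions only if the sources agree up to relabeling. Harvey and Peres [6] showed that the mean cannot be replaced by a lower moment.

The one-dimensional arguments exploit the bounded boundary of an interval, and less is known on $\mathbb Z^d$. Gabor [7] obtained Schmidt's conclusion there for codes with exponential tails. He left open whether Schmidt's theorem holds under its natural hypothesis, a finite $d$-th moment of the coding radius.

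In this paper we settle this question. Our construction showing that the exponent $d$ is exact draws on the work of Yagi and Han [1] on variable-length resolvability. They slice the information spectrum and treat each slice as a uniform random number. A source thereby becomes a *variable-length uniform random number*, of which only the law of the length matters.

In Sec. III we show that a code with finite $d$-th moment embeds every slice of the input, however atypical, into a slice of the output. Schmidt's theorem follows in all dimensions. In Sec. IV we construct isomorphisms with all moments of order less than $d$, by passing the mismatch between two spectra to longer and longer variable-length uniform random numbers.

## II. Finitary Codes: Review

Let $p$ and $q$ be probability vectors with positive entries on finite alphabets $A$ and $B$. Logarithms are to an integer base $K\ge2$. Put $I_p(a)=-\log p(a)$, and extend $I_p$ additively to finite patterns. The mean and variance of $I_p$ are the *entropy* $h(p)$ and the *varentropy*. Let $X$ and $Y$ be i.i.d. fields on $\mathbb Z^d$ with marginals $p$ and $q$.

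**Definition 1.** A *homomorphism* from $p$ to $q$ is a translation-equivariant measurable map $\varphi$ such that $\varphi(X)$ has the law of $Y$. The *coding radius* $R_v(x)$ is the least $n$ such that $\varphi(X)_v$ is a.s. constant given that $X=x$ on $v+[-n,n]^d$. This cube is the *window* of $v$, and we write $R=R_0(X)$. The map is *finitary* if $R<\infty$ a.s. A *finitary isomorphism* is a finitary homomorphism with a finitary inverse. □

**Theorem 1 (Schmidt [5]).** Let $d=1$. If a finitary isomorphism from $p$ to $q$ and its inverse both satisfy $\mathbb E R<\infty$, then $q$ is a permutation of $p$. □

**Theorem 2 (Harvey and Peres [6] for $d=1$, Gabor [7]).** If $h(p)=h(q)$ and a homomorphism satisfies $\mathbb E R^{d/2}<\infty$, then the varentropies are equal. □

**Theorem 3 (Gabor [7]).** If $h(p)=h(q)$ and a homomorphism satisfies $\Pr\{R>n\}=O(e^{-cn})$ for some $c>0$, then $q$ is a permutation of $p$. □

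**Remark 1.** For $d=1$ and each $\theta<1$, [6] constructs a nontrivial isomorphism with finite $\theta$-th moments in both directions. The pair $(p,q)$ depends on $\theta$, and the number of matching moments of $I_p$ and $I_q$ tends to infinity as $\theta\uparrow1$. □

## III. Coding Radius: Moment of Order $d$

### A. Definitions

Put $\beta_p(t)=\sum_a p(a)^t$ for $t\in\mathbb R$. For a cube $\Lambda$ and $w\in A^\Lambda$, let $x^w$ denote $x$ with its pattern on $\Lambda$ replaced by $w$. Since $p$ is positive, an almost sure property of $X$ holds almost surely for all these modifications at once.

Let $D_\Lambda(x)\supset\Lambda$ be the set of sites whose windows meet $\Lambda$. Both $D_\Lambda(x)$ and the output outside $D_\Lambda(x)$ depend only on $x$ outside $\Lambda$. If $\Lambda$ has side $\ell$ and $\mathbb ER^d<\infty$, stationarity gives
$$\mathbb E|D_\Lambda|=\mathbb E(\ell+2R)^d=|\Lambda|+o(|\Lambda|).\tag{1}$$

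### B. General Inequality

**Theorem 4.** Let $d\ge1$ and $h(p)=h(q)$. If a homomorphism from $p$ to $q$ satisfies $\mathbb ER^d<\infty$, then
$$\beta_p(t)\le\beta_q(t)\qquad(\forall t\in\mathbb R).\tag{2}$$
□

Homomorphisms do not increase entropy, and distinct exponential functions are linearly independent. We therefore obtain the answer to Gabor's question.

**Corollary 1.** If there are homomorphisms from $p$ to $q$ and from $q$ to $p$, both with $\mathbb ER^d<\infty$, then $q$ is a permutation of $p$. In particular, Schmidt's theorem holds on $\mathbb Z^d$ with finite $d$-th moments. □

**Remark 2.** Under the hypothesis of Theorem 4, the third moments of $I_p$ and $I_q$ agree. Indeed, $\beta_q-\beta_p$ is nonnegative, and by Theorem 2 it vanishes at $t=1$ together with its first two derivatives. □

The proof uses two lemmas, both under the hypothesis of Theorem 4. The first is a measurable Garden of Eden statement. The second adapts the variational principle of Lanford and Ruelle [8]. The idea of following finite modifications through a code goes back to [4], [5]. We write $h=h(p)$, $Y=\varphi(X)$, $f_v(x)=I_q(\varphi(x)_v)$ and $M=\max I_q$.

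**Lemma 1.** For every cube $\Lambda$ and almost every $x$, the map $w\mapsto\varphi(x^w)_{D_\Lambda(x)}$ is injective.

*(Proof)* Tile a large cube $\Gamma$ by $m$ translates of $\Lambda$. The chain rule and $H(X_\Gamma)=H(Y_\Gamma)$ give
$$m\,H(X_\Lambda|Y,X_{\Lambda^c})\le H(X_\Gamma|Y_\Gamma)=H(Y_\Gamma|X_\Gamma).$$
The right side is at most $\log|B|$ times the expected number of sites of $\Gamma$ whose windows leave $\Gamma$, which is $o(m)$. Hence $H(X_\Lambda|Y,X_{\Lambda^c})=0$. □

**Lemma 2.** For every cube $\Lambda$, every $w\in A^\Lambda$ and almost every $x$,
$$\sum_v\big(f_v(x^w)-f_v(x)\big)=I_p(w)-I_p(x_\Lambda).\tag{3}$$

*(Proof)* The left side is bounded by $M|D_\Lambda|$ in absolute value. Let $e(w)$ be its expectation. Tile $\Gamma$ as above, and let $S$ contain each tile independently with probability $\epsilon$. Write $X^S$ for the result of overwriting the tiles of $S$ by $w$, and $X^i$ for the result of overwriting tile $i$ alone.

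The entropy of $X^S_\Gamma$ is $m\,[\,h|\Lambda|+\epsilon(I_p(w)-h|\Lambda|)+O(\epsilon^2)]$. Condition on $X_{\Gamma^c}$ and apply Lemma 1 and the nonnegativity of divergence. With (1), this gives
$$H(X^S_\Gamma)\le\mathbb E\sum_{v\in D_\Gamma}f_v(X^S)=h|\Gamma|+o(m)+\mathbb E\sum_v\big(f_v(X^S)-f_v(X)\big).\tag{4}$$

We compare $f_v(X^S)-f_v(X)$ with $\sum_{i\in S}(f_v(X^i)-f_v(X))$. Call $i\in S$ *crowded* for $v$ if it meets the window of $v$ in $X$, and another tile of $S$ meets the window of $v$ in $X$ or in $X^i$. If no tile is crowded, the two expressions agree. Otherwise every tile of $S$ meeting the window in $X$ is crowded, and they differ by at most $2M$ times the number of crowded tiles. Summed over $v$, the expected difference is at most
$$2Mm\epsilon\;\mathbb E\sum_{v\in D_\Lambda}\min\big\{1,\ \epsilon(2R_v(X)+1)^d+\epsilon(2R_v(X^w)+1)^d\big\}.$$
This is $m\,o(\epsilon)$ by dominated convergence. Thus the last term of (4) equals $m[\epsilon e(w)+o(\epsilon)]$.

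Letting $m\to\infty$ and then $\epsilon\downarrow0$ yields $I_p(w)-h|\Lambda|\le e(w)$. Both sides have mean zero when $w$ has law $p^\Lambda$, so equality holds for every $w$.

Now consider the single-site change that puts a fixed symbol at the origin. The difference between the two sides of (3) for this change is integrable. By the equality just proved, its conditional expectation given $X_\Lambda$ vanishes for every cube $\Lambda\ni0$. It therefore vanishes a.s. by martingale convergence. A general change is a succession of single-site changes. □

*Proof of Theorem 4*

Fix $x$ outside $\Lambda$, and put $D=D_\Lambda(x)$. By Lemma 2, the number
$$\gamma=I_q\big(\varphi(x^w)_D\big)-I_p(w)$$
does not depend on $w$. By (1), $\mathbb E\gamma=o(|\Lambda|)$. By Lemma 1, each slice $\{w\in A^\Lambda:I_p(w)=i\}$ injects into the slice $\{y\in B^D:I_q(y)=i+\gamma\}$. Summing over slices with weights $K^{-ti}$, we obtain
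$$|\Lambda|\log\beta_p(t)\le t\gamma+|D|\log\beta_q(t).$$
Take expectations, divide by $|\Lambda|$, and let $\Lambda$ grow. □

## IV. Coding Radius: Moments of Order Less Than $d$

### A. Definitions

We call $p$ *aperiodic $K$-adic* if the values of $I_p$ are integers whose differences have greatest common divisor one. For $0<\rho<1$, let $p^\rho=(\rho,(1-\rho)p)$ be $p$ with one symbol adjoined. Two finitely supported measures on $\mathbb Z$ are *balanced* if their moments of orders $0,1,2$ agree.

**Definition 2.** As in [1], a *variable-length uniform random number* is a string of $K$-ary digits that is uniform given its length $L$. It is *short* if $L$ is uniform on $\{0,1\}$. A *stack of capacity $r$* is such a string with $L$ uniform on $\{0,\dots,r-1\}$, together with three independent uniform digits. We call $L$ the *height* and the three digits the *spare*. □

### B. Critical Exponent

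**Theorem 5.** Let $p$ and $q$ be aperiodic $K$-adic, with equal entropy and equal varentropy. There is a finitary isomorphism from $p$ to $q$ on $\mathbb Z$, and one from $p^\rho$ to $q^\rho$ on every $\mathbb Z^d$, such that both the map and its inverse satisfy
$$\Pr\{R>n\}\le n^{-d}e^{C\sqrt{\ln n}}\qquad(n\ge2)\tag{5}$$
for some constant $C$. □

**Corollary 2.** For the pairs in Theorem 5, unless $q$ is a permutation of $p$, an isomorphism with $\mathbb ER^\theta<\infty$ in both directions exists if and only if $\theta<d$. □

**Example 1.** Let $K=2$ and, with subscripts denoting multiplicities,
$$p=\big(\tfrac14,(\tfrac18)_3,(\tfrac1{32})_{12}\big),\qquad q=\big(\tfrac14,(\tfrac18)_2,(\tfrac1{16})_6,(\tfrac1{64})_8\big).$$
Then $\beta_p(t)-\beta_q(t)=\zeta^3(1-\zeta)^3/8$ with $\zeta=2^{1-t}$, so Theorem 5 applies. The difference changes sign, so Theorem 4 excludes a homomorphism with finite $d$-th moment in either direction. All moments of $I_p$ and $I_q$ of order at least three differ (compare the question in [6, Sec. 7]). □

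### C. Blocks and Packets

We first work on $\mathbb Z$, using markers as in [2] and moving digits as in Meshalkin's code [9]. A *payload* consists of two fair bits $\sigma,\tau$, two short strings $\xi,\xi'$, and a spare, all independent.

**Lemma 3.** There are distinct *marker words* $u_z\in A^\ell$, and distinct marker words $v_z\in B^\ell$, indexed by the payload values $z$, with the following properties.

1. $p(u_z)=q(v_z)$, and this number is proportional to the probability of $z$.
2. Two occurrences of marker words cannot overlap.
3. Call a word containing no marker word a *gap*. For every $m$, restrict $p^m$ and $q^m$ to the gaps of length $m$. Their images under $I_p$ and $I_q$ are balanced.

*(Proof)* See Appendix A. □

Each source thus splits into i.i.d. pairs of a gap and a marker word. Cutting after every marker word with $\sigma=1$ gives i.i.d. *units*, whose lengths have exponential tails. The payload of a unit is that of its last marker word. The number $J$ of marker words in a unit satisfies $\Pr\{J=j\}=2^{-j}$.

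A unit with $\tau=1$ has *level* $J$. For a power of two $Z\ge2$, cutting after every unit with $\tau=0$ and $2^J\ge Z$ gives the *$Z$-zones*. These partitions are nested, and the number of units in a $Z$-zone is geometric with mean $Z$.

Let $N$ be a large power of $2^{10}$, and call the $N$-zones *blocks*. The *shape* of a block lists the gap lengths in each of its units. Its *content* consists of its gaps and the strings $\xi'$ of its units.

Put $W=N^{3/5}$ and, for $k\ge0$,
$$s_k=2^{100+k^2+3k}W,\qquad w_k=2^{22k}W,\qquad c_k=w_ks_k^2,\qquad\delta_k=\frac{c_k}{4c_{k+1}}=2^{-4k-32},$$
$$M_k=\frac{16s_k}{\delta_k},\qquad b_k=\frac{2^{10}w_k}{\delta_k},\qquad r_k=\frac{32M_k}{\delta_k\sqrt{b_k}}=2^{152+k^2-2k}\sqrt W.$$
These are powers of two, with $s_k\ge2^{10}w_k$, $M_k\ge b_k$ and $r_1\le r_2\le\cdots$.

*Packet $k$* consists of $4b_k$ independent stacks of capacity $r_k$. For a given shape, a *word of depth $k$* is a content together with values of packets $1,\dots,k$.

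**Lemma 4.** For large $N$ and every shape, there are partial bijections $\Phi_k$ $(k\ge0)$ between the words of depth $k$ of the two sources such that:

1. Matched words have equal probability. In each stack, their strings are equal, or one is the other with one digit appended.
2. $\Phi_{k+1}$ extends $\Phi_k$, acting as the identity on packet $k+1$ for words already matched.
3. Let $T$ be the first depth at which the word is matched. Averaged over the shape,
$$\epsilon_k:=\Pr\{T>k\}\le CN^{-1/4}c_0/c_k,\tag{6}$$
where $C$ depends on neither $N$ nor $k$.

*(Proof)* See Appendices B–D. □

*Proof of Theorem 5*

We treat $p$ and $q$ on $\mathbb Z$ here. Appendix E transfers the code to $p^\rho$ and $q^\rho$ on $\mathbb Z^d$.

*Construction of Stacks:*

For $k\ge1$ put $G_k=2^{k+5}r_k^2$. The level-$k$ units in a $G_k$-zone form a *group*. Its size $m$ satisfies
$$\Pr\{m\ge j\}=\big(1+1/(16r_k^2)\big)^{-j}.\tag{7}$$

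We use the chain decomposition of Greene and Kleitman [10]. In a group, read an empty $\xi$ as an opening bracket and a nonempty $\xi$ as a closing bracket, and match brackets as usual. The unmatched closing brackets precede the unmatched opening ones. Turning the first unmatched opening bracket into a closing one does not change the matching. This operation partitions the $2^m$ bracket sequences into $\binom m{\lfloor m/2\rfloor}\le2^m/\sqrt m$ chains.

Cut each chain into *segments* of $r_k$ consecutive elements, discarding the remainder. Given its segment, the bracket sequence is uniform on it. Consider the positions that close now but open in the lowest element of the segment. Their digits, read from left to right, form the string of a stack of capacity $r_k$. We give this stack the spare of the first unit of the group.

By (7), $m\ge4r_k^2$ with probability at least $3/4$, and then at most half of the sequences are discarded. So each $G_k$-zone supplies a level-$k$ stack with probability at least $1/4$. Such a stack can serve as one of capacity $r_i$ for any $1\le i\le k$, by freezing its first $r_i\lfloor L/r_i\rfloor$ digits.

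Let the *skeleton* be all data other than the contents of blocks and the values of stacks. It has the same law for both sources. Given the skeleton, the contents and stacks are independent.

*Construction of Mapping $\varphi$:*

Put $\alpha_k=1/(256\,b_kG_k)$ and $Z_k=8^k/\alpha_{k+1}$. Since $1/\alpha_k$ is a constant times $W^22^{2k^2+23k}$, (6) gives $\epsilon_{k-1}/(\alpha_kN)\le CN^{-1/20}2^{-k}$. Fix $N$ so large that
$$2\epsilon_{k-1}\le\alpha_kN\qquad(\forall k\ge1).\tag{8}$$
The $Z_k$ are increasing powers of two, and $Z_k\ge\max(N,G_k)$.

A block is *finished* once its content, with the packets it holds, forms a matched word. In round $k=1,2,\dots$, the unfinished blocks of each $Z_k$-zone are served from left to right. Each takes the next $8b_k$ level-$k$ stacks of the zone, as long as that many remain. From these it forms all the packets up to $k$ that it lacks. Stacks not used in this round are never changed. The map $\varphi$ keeps the skeleton and applies $\Phi_T$ to the word of each block.

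The allocation in round $k$ is independent of the values of the level-$k$ stacks. We may therefore generate the input as follows: give every block an independent infinite sequence of packets, copy these into stacks as they are allocated, and fill the rest independently.

In this description the allocation depends only on the skeleton and the depths $T$. Applying $\Phi_T$ carries the law of a block's content and packets to the corresponding law for $q$, and it preserves $T$. Hence $\varphi$ is a homomorphism, and the same procedure with $\Phi_k^{-1}$ inverts it, provided every block finishes. This is shown next.

*Evaluation of Unfinished Blocks:*

Let $O_k$ be the number of unfinished blocks of a $Z_k$-zone that are not served in round $k$, and put $O_0=0$. With the Orlicz norm $\|V\|=\inf\{a:\mathbb Ee^{|V|/a}\le2\}$, we claim that $\|O_k\|\le8^k$.

In a $Z_k$-zone, let $\Lambda$ count the units, $\Sigma$ the level-$k$ stacks, and $F$ the blocks with $T>k-1$. Let $U$ be the sum of $O_{k-1}$ over its $Z_{k-1}$-zones, with $U=0$ for $k=1$. At most $U+F$ blocks need service, so
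$$O_k\le(U-\alpha_k\Lambda)_++(F-\alpha_k\Lambda)_++\frac1{8b_k}\Big(\frac{\Lambda}{16G_k}-\Sigma\Big)_++1.\tag{9}$$

Each bracket is a partial sum of i.i.d. increments, taken over $Z_{k-1}$-zones, blocks and $G_k$-zones, respectively. If the increments $V$ satisfy $\mathbb Ee^{V/(2a)}\le1$, the supermartingale maximal inequality bounds the norm of the supremum of the partial sums by $4a$.

The number $\Lambda'$ of units in a $Z$-zone satisfies $\mathbb Ee^{y\Lambda'}\le(1-Zy)^{-1}$ for $y<1/Z$. Take $a=8^{k-1},1,1$ in the three cases. By the Cauchy–Schwarz inequality and induction, $(\mathbb Ee^{V/(2a)})^2$ is at most
$$\frac2{1+\alpha_kZ_{k-1}/8^{k-1}},\qquad\frac{1+2\epsilon_{k-1}}{1+\alpha_kN},\qquad\frac{16}{15}\Big(\frac34+\frac1{4e}\Big),$$
respectively. None exceeds one, by (8) and the choice of $Z_{k-1}$. Hence (9) gives $\|O_1\|\le8$ and $\|O_k\|\le4\cdot8^{k-1}+8\le8^k$ for $k\ge2$.

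The expected number of blocks in a $Z_k$-zone that are unfinished after round $k$ is therefore at most
$$8^k+\epsilon_kZ_k/N\le2\cdot8^k.\tag{10}$$
Since $8^k/Z_k\to0$, every block finishes a.s.

*Evaluation of Coding Radius:*

Index the i.i.d. units by $\mathbb Z$. For large $n$, let $k$ be maximal with $Z_k\le n/\ln n$. Both $Z_k$ and $r_k^2$ equal $2^{2k^2+O(k)}$. Hence $k=O(\sqrt{\ln n})$, and both are at least $ne^{-C\sqrt{\ln n}}$. The output in unit $0$ is determined by units $-n,\dots,n$ except in three cases.

(i) The $Z_k$-zone of unit $0$, with the unit before it, leaves $[-n,n]$. This has probability $O(1/n)$.

(ii) Unit $0$ lies in a block that is unfinished after round $k$, or can be changed through a stack held by such a block. The block holds at most $8b_k$ stacks. In each stack only three units can change: those carrying the spare, the last digit and the next digit. Blocks of more than $2N\ln n$ units cover unit $0$ with probability $O(1/n)$. By (10) and the renewal reward theorem, the remaining probability is at most $2\cdot8^k(2N\ln n+24b_k)/Z_k$.

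(iii) Unit $0$ has level $i>k$, and the visible part of its group does not exclude a change. View opening and closing brackets as steps $+1$ and $-1$ of a walk. A string $\xi$ can change only if the lower end of its step is a global minimum of the walk. A spare can change only in the first unit of the group.

Let $m_-$ and $m_+$ count the visible members of the group on the two sides of unit $0$. They are independent. Each is the minimum of a binomial $(n,2^{-i-1})$ variable and a variable with the law (7) for level $i$. Consequently,
$$\mathbb E(1+m_\pm)^{-1/2}\le C\big(\sqrt{2^i/n}+1/r_i\big),\qquad\Pr\{m_-=0\}\le C\big(2^i/n+r_i^{-2}\big).$$
A simple random walk stays at or above $-1$ for $m$ steps with probability at most $C(1+m)^{-1/2}$. So case (iii) has probability at most
$$\sum_{i>k}2^{-i}\min\big\{1,\ C(2^i/n+r_i^{-2})\big\}\le C\,\frac{\ln n}n+\frac C{r_k^2}.$$

The three cases together have probability at most $n^{-1}e^{C\sqrt{\ln n}}$. The unit containing site $0$ is length-biased. Since unit lengths have exponential tails, this multiplies the bound by $O(\ln n)$ and adds $O(1/n)$. Units $-n-1,\dots,n$ lie within $Cn$ sites of the origin except with exponentially small probability. This proves (5) for $d=1$. The argument for the inverse is identical. □

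## V. Conclusions

We have proved Schmidt's theorem on $\mathbb Z^d$ under a finite $d$-th moment, and shown that no lower moment suffices. Table I summarizes the results for sources of equal entropy.

**Table I. Coding radius and invariants**

| Coding radius | Directions | Consequence | Reference |
|---|---|---|---|
| $\mathbb ER^{d/2}<\infty$ | one | equal varentropy | Theorem 2 ([6], [7]) |
| $\mathbb ER^\theta<\infty$ for all $\theta<d$ | both | no further invariant in the class of Theorem 5 | Theorem 5 |
| $\mathbb ER^d<\infty$ | one | $\beta_p\le\beta_q$ | Theorem 4 |
| $\mathbb ER^d<\infty$ | both | $q$ is a permutation of $p$ | Corollary 1 |
| exponential tail | one | $q$ is a permutation of $p$ | Theorem 3 ([7]) |

Theorem 4 and Corollary 1 hold for all finite probability vectors, whereas Theorem 5 uses an arithmetic hypothesis. We do not know whether that hypothesis can be removed. We also do not know whether (2) can be strict for a homomorphism with finite $d$-th moment.

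## Appendix A. Proof of Lemma 3

Fix distinct $a,b\in A$, and choose $s=O(\ln\ell)$ with $p(a)^s\le\ell^{-2}$. Consider the words $a^s\,b\,x\,b$ of length $\ell$ in which $x$ contains no run $a^s$. They end in $b$ and contain $a^s$ only at the start, so they cannot overlap.

Let $x$ be i.i.d. By the local limit theorem for integer variables of span one [11], $I_p(x)$ takes any prescribed integer value within $O(\ln\ell)$ of its mean with probability at least $c/\sqrt\ell$. It contains $a^s$ with probability at most $1/\ell$. Single words have exponentially small probability. Hence, for large $\ell$, there are arbitrarily many words of the above form with information $\lfloor\ell h\rfloor+e$, for each $e\in\{0,1,2\}$.

The same holds for $q$. The probability of a payload is proportional to $K^{-e}$, where $e$ counts its nonempty short strings. This gives properties 1 and 2.

Let $P(\zeta)$, $E(\zeta)$ and $F_m(\zeta)$ be the sums of $p(x)\zeta^{I_p(x)}$ over letters, marker words and gaps of length $m$, respectively. Splitting a word at its first marker word gives
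$$P^m=F_m+\sum_{i=0}^{m-\ell}F_i\,E\,P^{m-\ell-i}.$$
For the two sources, $E$ is the same and $P$ is the same modulo $(1-\zeta)^3$. By induction, so is $F_m$, which is property 3. □

## Appendix B. Ladders

A *ladder* for packet $k$ is a sequence $z_0,\dots,z_{M_k-1}$ of height vectors in which each step raises one height by one, and any $b_k$ consecutive steps raise distinct heights.

**Lemma 5.** Apart from mass at most $\delta_k$, the law of the heights of packet $k$ is a mixture of uniform laws on ladders.

*(Proof)* Drop the index $k$ and put $H=M/b$. Select each of the $4b$ stacks independently with probability $\sin^2(\pi L/r)$, which has mean $1/2$. By Chebyshev's inequality, at least $b$ are selected except with probability $1/b$. Condition on which stacks are the first $b$ selected, and on all other heights. The remaining heights have law
$$F(x)=\prod_{i=1}^b\frac2r\sin^2\frac{\pi x_i}r\quad\text{on }\{0,\dots,r-1\}^b,$$
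which we extend by zero.

Let $e_j$ have ones in its first $j$ places and zeros elsewhere, and put $\tilde F(x)=\min_{0\le j\le b}F(x+e_j)$. Under $F$, the variable $V_j=\sqrt{F(x+e_j)/F(x)}$ is a product of independent factors with mean $\cos(\pi/r)$ and second moment at most one. So $(1-V_j)_+$ is a submartingale, and Doob's inequality gives
$$\eta:=1-\sum_x\tilde F(x)\le2\,\mathbb E\max_j(1-V_j)_+\le4\sqrt{2-2\cos^b(\pi/r)}\le4\pi\sqrt b/r.$$

For each $u>0$, split $\{\tilde F>u\}$ into maximal runs in the direction $e_b$. The number of runs, integrated over $u$, is
$$\sum_x\big(\tilde F(x)-\tilde F(x-e_b)\big)_+\le\sum_x\big(F(x)-\tilde F(x-e_b)\big)=\eta.$$
Cut each run into strings of $H$ points, discarding fewer than $H$ points. A string starting at $x$ gives the ladder $z_{ib+j}=x+ie_b+e_j$, where $0\le i<H$ and $0\le j<b$. Give each of its points weight $du/b$.

The weight at any $z$ is at most $b^{-1}\sum_{j<b}\tilde F(z-e_j)\le F(z)$, and the total weight is at least $1-H\eta$. Finally, $1/b+H\eta\le1/b+\pi\delta/8\le\delta$. □

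## Appendix C. Coupling Balanced Spectra

A *configuration* $x$ of depth $k$ consists of an integer and the heights in packets $1,\dots,k$. Let $|x|$ be the sum of its entries. A pair $(x,y)$ is *admissible* if $|x|=|y|$ and corresponding heights differ by at most one.

A *coupling sequence* for $(\mu,\nu)$ is a sequence of measures $\Pi_k$ on admissible pairs with two properties. The marginals of $\Pi_k$ are at most the products of $\mu$ and $\nu$ with the law of the heights. Also, $\Pi_{k+1}$ is at least the product of $\Pi_k$ with the identity coupling of the new heights.

**Lemma 6.** Let $\mu,\nu$ be balanced, of mass $m$, and supported on $w_j/4$ consecutive integers. There is a coupling sequence that leaves mass at most $7mc_{j+1}/c_k$ uncoupled at each depth $k$.

*(Proof)* Write $\nabla\psi(t)=\psi(t)-\psi(t-1)$. If a balanced pair is supported on $w$ consecutive integers, three partial summations give
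$$\mu-\nu=\nabla^3\psi,\qquad\|\psi\|_1\le(w/2)^3\|\mu-\nu\|_1,\tag{11}$$
with $\psi$ supported on the same interval.

*Pieces:* We keep the uncoupled mass as a finite sum of *pieces*. A piece is a balanced pair, again written $(\mu,\nu)$, with random configurations $X(t)$ and $Y(t)$ such that $|X(t)|=|Y(t)|=t+\text{const}$. It represents their mixtures with weights $\mu(t)$ and $\nu(t)$.

A piece has *tolerance* $a$ if the heights of $X(t)$ and $Y(t')$ always differ by at most one when $|t-t'|\le a$. Any measure below both $\mu$ and $\nu$ can be *retired*, that is, moved into $\Pi_k$ by coupling $X(t)$ with $Y(t)$. There are three kinds of pieces.

- A *raw* piece has infinite tolerance and is supported on $w_j/4$ consecutive integers.
- A *padded* piece has level $j$ and infinite tolerance, and is supported on $w_j$ consecutive integers. It has a *base* $\pi\le\min(\mu,\nu)$ with $\|\psi\|_1\le c\,\pi(\mathbb Z)$.
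- A *smooth* piece of level $i$ has tolerance $b_i/2$. Its base $\pi=\nu$ is a constant $\pi_0$ on $[0,M_i)$. The function $\psi$ is supported on $[0,M_i-4]$, and $|\nabla^l\psi|\le c\,\pi_0s_i^{-l}$ for $0\le l\le3$.

We call $c$ the *amplitude* and $c\,\pi(\mathbb Z)$ the *load*. A piece of level $i$ will be created with amplitude $c_i$. Each later step $k$ divides the amplitude by at worst $1-s_i/s_k$, so $c\le2c_i$ throughout.

For $k\le j$ put $\Pi_k=0$. At depth $j$, start with one raw piece for each value of the heights. At step $k>j$, decompose packet $k$ by Lemma 5. On the exceptional mass, keep each piece unchanged, separately for each value of the new heights. It remains to combine one piece with one ladder, whose position we denote by $a$.

*Raw pieces:* Cut the ladder into intervals of $w_j/2$ points, and on each take $t+a$ as the new variable. The two convolved measures share at least half of their mass. With $\pi$ their minimum, (11) gives $\|\psi\|_1\le w_j^3\pi(\mathbb Z)\le c_j\pi(\mathbb Z)$. The result is a padded piece.

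*Other pieces:* Let $i$ be the level and $\lambda=s_i/s_k$. Let $\chi$ be the indicator of $[s_k,M_k-8s_k)$, convolved three times with the uniform law on $[0,2s_k)$. Then $0\le\chi\le1$, its support lies in $[s_k,M_k-2s_k-4]$, and $|\nabla^l\chi|\le s_k^{-l}$ for $l\le3$. The mean of $1-\chi$ on the ladder is at most $\delta_k$. Below we omit the common weight of the ladder points.

For each $a$, set aside the piece $(1-\chi(a))(\mu-\lambda\pi,\ \nu-\lambda\pi)$. It has the same kind and level, base $(1-\chi(a))(1-\lambda)\pi$, and amplitude $c/(1-\lambda)$. What remains on the $Y$ side and the $X$ side is, respectively,
$$e(t,a)=\chi(a)\nu(t)+(1-\chi(a))\lambda\pi(t),\qquad f(t,a)=e(t,a)+\chi(a)\nabla^3\psi(t).$$

Define $g(t,a)=e(t,a)+\nabla^3\psi_t(a)$, where
$$\psi_t(a)=\begin{cases}\pi(t)\,(\psi*\chi)(t+a)/\pi(\mathbb Z)&\text{for a padded piece},\\ \psi(t)\chi(a)&\text{for a smooth piece}.\end{cases}$$
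In both cases $\psi_t$ is supported on $[0,M_k-4]$ and $|\nabla^l\psi_t|\le c\,\pi(t)s_k^{-l}$. Since $cs_k^{-3}\le c/c_k\le\lambda/2$ and $e\ge\lambda\pi$, we have $g\ge e/2$.

We claim that $f$ can be transported to $g$ along the lines $t+a=u$, changing $t$ by at most $b_i/2$. For a padded piece, both $f-e$ and $g-e$ sum to $\nabla^3(\psi*\chi)(u)$ on the line. Any transport then works, since $w_j\le b_j/2$.

For a smooth piece, $f-g=(\nabla_t-\nabla_a)Q$, where $Q=(\nabla_t^2+\nabla_t\nabla_a+\nabla_a^2)(\psi\chi)$. So the partial sums of $f-g$ along the line are $Q(t,u-t-1)$, and the total is zero. Let $\chi_0$ be the minimum of $\chi$ on the part of the line within $[0,M_i)\times[0,M_k)$. On that part, and one step below it, $\chi\le\chi_0+M_i/s_k=\chi_0+16\lambda/\delta_i$. Hence
$$|Q|\le2w_i\pi_0(\chi+2\lambda)\le36w_i\pi_0(\chi_0+\lambda)/\delta_i,\qquad f,g\ge e/2\ge\pi_0(\chi_0+\lambda)/4.$$
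The monotone transport moves a point by at most one plus the ratio of these bounds. This is at most $1+144w_i/\delta_i\le b_i/2$, proving the claim.

Each row $(g(t,\cdot),e(t,\cdot))$ is now a piece in the variable $a$. Its $Y$-configuration is $(Y(t),z_a)$, and its $X$-configuration is obtained by tracing the transport backwards. The claim and the ladder property give it tolerance $b_k/2$. Retire $e(t,\cdot)-c\,\pi(t)/c_k$. What is left is a smooth piece of level $k$, with base $c\,\pi(t)/c_k$ and amplitude $c_k$.

*Evaluation of Mass:* The new smooth pieces together have the load of the piece they came from. The pieces kept or set aside have at most $2\delta_k$ times its load and $2\delta_k$ times its mass. Padding adds load at most $mc_j$ in all. So the total load never exceeds $2mc_j$.

The raw mass before step $k$ is at most $m\prod_{j<i<k}\delta_i\le mc_{j+1}/c_k$. The mass $m_k$ of the other pieces after step $k$ therefore satisfies
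$$m_k\le2\delta_km_{k-1}+3mc_{j+1}/c_k.$$
As $2\delta_k\le c_{k-1}/(2c_k)$, induction gives $m_k\le6mc_{j+1}/c_k$. Adding the raw mass proves the lemma. □

## Appendix D. Proof of Lemma 4

Fix a shape with $n$ units and $S$ sites. Let $t$ be the information of the gaps plus the number of nonempty strings $\xi'$. A content has probability $\kappa K^{-t}$, with the same $\kappa$ for both sources. By Lemma 3, the laws $\mu,\nu$ of $t$ are balanced. They are supported on $[0,CS]$.

*Splitting the Spectrum:* We first find a coupling sequence whose uncoupled mass, averaged over shapes, is at most $CN^{-1/4}c_0/c_k$. There are three cases.

(i) Suppose $n>N^{1.01}$ or some unit is longer than $N^{0.01}$. This has probability at most $e^{-cN^{0.01}}$. Apply Lemma 6 with the least possible $j$, for which $c_{j+1}/c_0\le Ce^{C\ln^2S}$. We have $\Pr\{S>x^2\}\le Ce^{-x/N}+CNe^{-cx}$, so the second moment of $c_{j+1}/c_0$ is $e^{O(\ln^2N)}$. By the Cauchy–Schwarz inequality, this case is negligible.

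(ii) Suppose otherwise that $n\le N^{0.58}$. This has probability at most $N^{-0.42}$, and Lemma 6 applies with $j=0$.

(iii) In the remaining case, replace the gap spectra of the units one at a time and use (11). The strings $\xi'$ contribute a binomial factor whose third difference has $\ell^1$ norm $O(n^{-3/2})$. Therefore
$$\|\mu-\nu\|_1\le Cn\cdot N^{0.03}\cdot n^{-3/2}\le CN^{-0.26}.$$

Let $\mathcal I$ consist of $W/4$ consecutive integers centered at the common mean. By Hoeffding's inequality, the restrictions $\mu',\nu'$ to its complement have mass at most $e^{-cN^{0.17}}$. All atoms are $O(n^{-1/2})$, so $\min(\mu,\nu)\ge1/W$ at three points of $\mathcal I$.

Let $\omega$ be the signed measure on these points with the same moments of orders $0,1,2$ as $\mu'-\nu'$. Lagrange interpolation gives $\|\omega\|_1\le CS^2e^{-cN^{0.17}}$. The pair $(\mu'+\omega_-,\ \nu'+\omega_+)$ is balanced and lies below $(\mu,\nu)$. By Lemma 6, its contribution is negligible as in (i).

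After removing this pair, put the common part of the remaining measures into $\Pi_0$. What is left is balanced, is supported on $\mathcal I$, and has mass $O(N^{-0.26})$. Lemma 6 applies to it with $j=0$.

*Rounding:* A word of depth $k$ with configuration $x$ has probability $\kappa_kK^{-|x|}$, with the same $\kappa_k$ for both sources. Let its *class* consist of $t$ and the strings of its stacks. Lift $\Pi_k$ to pairs of classes by choosing the strings uniformly, subject to the shorter being a prefix of the longer in each stack. Round the mass of each pair of classes down to a multiple of $\kappa_kK^{-|x|}$.

The rounded measure of depth $k$, extended by the identity on packet $k+1$, consists of such multiples at depth $k+1$. It lies below the lifted $\Pi_{k+1}$, and hence below its rounding. We can therefore realize the rounded measures by partial bijections, each extending the last. The bounds on the marginals ensure that enough unmatched words remain in each class. This gives properties 1 and 2.

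If there are $s$ stacks, a class has at most $(K+2)^s$ partners. Because of the spares, one word carries at most a fraction $K^{-3s}$ of its class. So for $k\ge1$, rounding loses mass at most $2^{-s}\le2^{-4b_k}$. For $k=0$ it loses at most $W2^{-n}$, and only in case (iii). Both losses are absorbed in (6). □

## Appendix E. Passage to $\mathbb Z^d$

We order the sites hierarchically, in the spirit of [12]. Call a site *marked* if it carries the adjoined symbol. Marked sites are copied to the output.

Let $V_0$ be the set of unmarked sites. For $j\ge1$, let $V_j$ be the set of $v$ such that $v+e_1,\dots,v+je_1$ are all marked, where $e_1$ is the first unit vector. It has density $\rho^j$. The *parent* of a point of $V_j$ is the nearest point of $V_{j+1}$ in Euclidean distance, with ties broken lexicographically. A *$j$-cell* is the set of descendants in $V_0$ of a point of $V_j$.

Order two sites with a common ancestor by the lexicographic order of their last distinct ancestors. Cells are intervals in this order. By the mass transport principle they are finite, and
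$$\Pr\{0\text{ is among the first or last }m\text{ sites of its }j\text{-cell}\}\le2m\rho^j.\tag{12}$$
Hence each increasing union of cells is a.s. ordered like $\mathbb Z$. Apply the one-dimensional code along each such union. Given the marks, the unmarked sites are i.i.d. with law $p$, so this is an isomorphism from $p^\rho$ to $q^\rho$.

For large $n$ put $\ell_j=\rho^{-j/d}(\ln n)^3$, and let $k$ be maximal with $\ell_k\le n/\ln n$. Then $\rho^k\le C(\ln n)^{4d}n^{-d}$. A ball of radius $\ell_j$ contains at least $c\ell_j^d/j$ independent trials for membership in $V_j$. So, except with probability $e^{-c\ln^2n}$, every site within $n/2$ of the origin has a point of $V_j$ within $\ell_j$, for all $1\le j\le k$.

On this event, a point of $V_j$ within $n/4$ of the origin has all its children within $\ell_j+\sqrt d$. Indeed, a more distant child would leave a nearby ball of radius $\ell_j$ free of $V_j$. Since $\sum_{j\le k}\ell_j=o(n)$, the $k$-cell of the origin and its order are determined within radius $n$.

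The one-dimensional coding radius $R'$ is independent of the marks. By (12),
$$\Pr\{R>n\}\le e^{-c\ln^2n}+\mathbb E\min\{1,\ 2R'\rho^k\}.$$
Inserting the one-dimensional bound gives (5). The same argument applies to the inverse. □
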